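\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dis}{dis}

\title[Explicit geodesics for the box distance]{Explicit geodesics in the space of \\ metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23, Secondary 54E35}
\keywords{metric measure space, box distance, geodesic}

\begin{document}

\begin{abstract}
Kazukawa, Nakajima, and Shioya proved that Gromov's box distance makes the space of metric measure spaces a geodesic space. We give a short proof of this theorem. The whole geodesic is defined by one formula, and its speed is estimated directly from the definition of the box distance.
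\end{abstract}

\maketitle

\section{Introduction}

Gromov's \emph{box distance} $\square$ \cite[Chapter $3\frac12_+$]{G} is a basic tool in the convergence theory of metric measure spaces. It is a metric on the set $\X$ of their isomorphism classes, and it agrees up to rescaling with the Gromov--Prokhorov distance of \cite{GPW} (see \cite{L}). Kazukawa, Nakajima, and Shioya \cite{KNS} studied the topology of $\X$. The result they single out is the following, on which their theorems on branching of geodesics and on local path connectivity in the concentration and weak topologies rest.

\begin{thm}[{\cite[Theorem 1.5]{KNS}}]\label{main}
The metric space $(\X,\square)$ is geodesic. That is, for any $X,Y\in\X$ there is a family $\{X_t\}_{t\in[0,1]}$ in $\X$ with $X_0=X$, $X_1=Y$, and
\[
\square(X_s,X_t)=|s-t|\,\square(X,Y),\qquad s,t\in[0,1].
\]
Consequently, the topology induced by $\square$ is locally path connected.
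\end{thm}

The purpose of this note is to give a simpler proof of Theorem \ref{main}.

\subsection*{Around the proof}
The argument in \cite[Section 6]{KNS} passes to the Gromov--Prokhorov distance by L\"ohr's theorem, embeds the spaces in Banach spaces, and builds approximate midpoints with Strassen's theorem. It then verifies a precompactness criterion in $\X$ by covering estimates and extracts an exact midpoint. Finally, the completeness of $\X$ turns midpoints into geodesics.

We use none of these steps. Put $r:=\square(X,Y)$. One application of Prokhorov's theorem on the fixed space $X\times Y$ matches all but mass $r$ of $X$ with $Y$, with distortion at most $r$. We glue $X$ and $Y$ into a space $(Z,d)$ in which matched points are $r/2$-close. The space $X_t$ is then $Z\times Z$ with the metric
\[
(1-t)\,d(z,z')+t\,d(w,w').
\]
The matched mass stays on the matched pairs $(x,y)$. The unmatched mass is placed \emph{on the diagonal}, where this metric does not depend on $t$, and is transferred from $X$ to $Y$ at rate $r$. Thus distances and mass both change at rate at most $r$, which is what the definition of $\square$ requires.

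\subsection*{Earlier work}
The closest predecessor is \cite{KNS}, whose approximate midpoints already combine interpolation of the matched mass with exchange of the unmatched mass. Convex combinations of two metrics on a product give geodesics for the $L^p$-distortion distances (Sturm \cite[Theorem 3.1]{St}) and for the Gromov--Hausdorff distance (Ivanov--Nikolaeva--Tuzhilin \cite{INT}, Chowdhury--M\'emoli \cite{CM}). Switching from one map to another along a growing interval is a familiar way to produce geodesics in $L^1$-spaces; see \cite{BMNN} for recent results on such spaces.

The statements of our two lemmas are known. Lemma \ref{opt} is a form of Nakajima's theorem \cite[Theorem 1.1]{N} that the box distance is attained. He takes first a limit of couplings and then a Kuratowski--Painlev\'e limit of closed sets, whereas we take a single limit of restricted measures and use its support. Lemma \ref{glue} is the standard gluing along a relation (see \cite[Section 7.3]{BBI}, \cite[Proposition 6]{M}, and \cite[Section 3]{J}). We prove both lemmas in full. What we add is the shorter proof of attainment and the construction on $Z\times Z$.

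Section \ref{sec:prelim} lists the definitions and the textbook facts that we need. Section \ref{sec:opt} shows that the box distance is attained, Section \ref{sec:geod} constructs the geodesic, and Section \ref{sec:qst} recalls a related question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric measure spaces and box distance}
We follow the terminology of \cite{S}. An \emph{mm-space} $X=(X,d_X,\mu_X)$ is a complete separable metric space with a Borel probability measure. Two mm-spaces are identified in $\X$ when there is a measure-preserving isometry between the supports of their measures.

Write $I:=[0,1)$, and let $\Leb$ be the Lebesgue measure. A \emph{parameter} of $X$ is a Borel map $\phi\colon I\to X$ with $\phi_*\Leb=\mu_X$. We put $\phi^*d_X(a,b):=d_X(\phi(a),\phi(b))$. Every mm-space has a parameter \cite[Lemma 4.2]{S}. After an affine change of variable, this fact reads as follows.

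\begin{lem}\label{param}
Let $m$ be a finite Borel measure on a complete separable metric space $E$, and let $J$ be a half-open interval of length $m(E)$. Then some Borel map $J\to E$ pushes $\Leb|_J$ forward to $m$.
\end{lem}

\begin{dfn}[Box distance]\label{box}
For mm-spaces $X$ and $Y$, call $\ep\ge0$ \emph{admissible} if there are parameters $\phi$ of $X$ and $\psi$ of $Y$, and a Borel set $I_0\subset I$, such that
\[
\Leb(I_0)\ge1-\ep\quad\text{and}\quad|\phi^*d_X-\psi^*d_Y|\le\ep\ \text{ on } I_0\times I_0.
\]
The infimum of the admissible numbers is denoted by $\square(X,Y)$.
\end{dfn}

Taking $I_0=\emptyset$ shows that $\square\le1$. The measures need not have full support here, since almost every value of a parameter lies in the support and a null set can be removed from $I_0$. The function $\square$ is a metric on $\X$ \cite[Theorem 4.10]{S}.

The \emph{distortion} of a set $S\subset X\times Y$ is
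\[
\dis S:=\sup\{|d_X(x,x')-d_Y(y,y')| : (x,y),(x',y')\in S\},
\]
with $\dis\emptyset:=0$.

\subsection{Weak convergence}
Every Borel probability measure on a complete separable metric space is tight and outer regular \cite[Theorems 1.1 and 1.3]{B}. We also use the Prokhorov and portmanteau theorems in the following form.

\begin{thm}[{\cite[Theorems 2.1 and 5.1]{B}}]\label{prok}
A tight sequence $\{\sigma_n\}$ of Borel probability measures on a metric space has a subsequence $\{\sigma_{n_k}\}$ converging weakly to a Borel probability measure $\sigma$. For every open set $U$, the limit satisfies $\sigma(U)\le\liminf_k\sigma_{n_k}(U)$.
\end{thm}

\section{The box distance is attained}\label{sec:opt}

\begin{lem}\label{opt}
Let $X$ and $Y$ be mm-spaces and let $r:=\square(X,Y)$. There are parameters $\phi$ of $X$ and $\psi$ of $Y$ such that
\[
\dis\{(\phi(a),\psi(a)) : r\le a<1\}\le r.
\]
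\end{lem}

\begin{proof}
The assertion is vacuous if $r=1$, so let $r<1$. Choose admissible numbers $\ep_n<1$ decreasing to $r$, with $\phi_n,\psi_n,I_n$ as in Definition \ref{box}, and consider the probability measures
\[
\sigma_n:=\frac{1}{\Leb(I_n)}\,(\phi_n,\psi_n)_*(\Leb|_{I_n})
\]
on $X\times Y$. Their marginals satisfy
\begin{equation}\label{marg}
(1-\ep_n)(\pr_X)_*\sigma_n\le\mu_X,\qquad(1-\ep_n)(\pr_Y)_*\sigma_n\le\mu_Y.
\end{equation}
Hence $\{\sigma_n\}$ is tight, and by Theorem \ref{prok} we may assume that it converges weakly to some $\sigma$. By the same theorem and \eqref{marg}, the differences
\[
\alpha:=\mu_X-(1-r)(\pr_X)_*\sigma,\qquad\beta:=\mu_Y-(1-r)(\pr_Y)_*\sigma
\]
are nonnegative on open sets, and so on all Borel sets by the outer regularity of $\mu_X$ and $\mu_Y$. Each has total mass $r$.

We claim that $\dis(\supp\sigma)\le r$. Take $(x,y),(x',y')\in\supp\sigma$ and $\delta>0$. In the maximum metric on $X\times Y$, the open $\delta$-balls about these two points have positive $\sigma$-measure, and hence positive $\sigma_n$-measure for all large $n$. Both balls therefore meet $(\phi_n,\psi_n)(I_n)$, a set of distortion at most $\ep_n$. This gives
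\[
|d_X(x,x')-d_Y(y,y')|\le\ep_n+4\delta.
\]
The claim follows on letting $n\to\infty$ and then $\delta\to0$.

By Lemma \ref{param}, we can define $(\phi,\psi)$ on $[r,1)$ as a Borel map into the closed set $\supp\sigma$ that pushes $\Leb$ forward to $(1-r)\sigma$. On $[0,r)$, let $\phi$ and $\psi$ push $\Leb$ forward to $\alpha$ and $\beta$, respectively. Then $\phi$ and $\psi$ are the required parameters.
\end{proof}

\section{$(\X,\square)$ is geodesic}\label{sec:geod}

We first place the two spaces in a common one.

\begin{lem}\label{glue}
Let $X$ and $Y$ be mm-spaces, let $r>0$, and let $S\subset X\times Y$ satisfy $\dis S\le r$. Then $d_X$ and $d_Y$ extend to a complete separable metric $d$ on $X\sqcup Y$ such that $d(x,y)\le r/2$ for all $(x,y)\in S$.
\end{lem}

\begin{proof}
If $S$ is empty, replace it by a single point. For $x\in X$ and $y\in Y$, put
\[
d(x,y)=d(y,x):=\frac r2+\inf_{(p,q)\in S}\bigl(d_X(x,p)+d_Y(q,y)\bigr).
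\]
This equals $r/2$ on $S$, and clearly $d(x,y)\le d_X(x,x')+d(x',y)$. For $(p,q),(p',q')\in S$ we have $d_X(p,p')\le r+d_Y(q,y)+d_Y(q',y)$, so
\[
d_X(x,x')\le r+\bigl(d_X(x,p)+d_Y(q,y)\bigr)+\bigl(d_X(x',p')+d_Y(q',y)\bigr).
\]
Taking infima gives $d_X(x,x')\le d(x,y)+d(x',y)$. The remaining triangle inequalities follow by exchanging $X$ and $Y$. The two pieces are complete, separable, and at distance $r/2$ from each other, so $d$ is a complete separable metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $r:=\square(X,Y)>0$. By Lemmas \ref{opt} and \ref{glue}, there are parameters $\phi$ of $X$ and $\psi$ of $Y$, and a complete separable metric $d$ on $Z:=X\sqcup Y$ extending $d_X$ and $d_Y$, such that $d(\phi(a),\psi(a))\le r/2$ for $r\le a<1$. For $t\in[0,1]$, define a pseudometric $d_t$ on $Z\times Z$ and a Borel map $\Phi_t\colon I\to Z\times Z$ by
\begin{gather*}
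d_t\bigl((z,w),(z',w')\bigr):=(1-t)\,d(z,z')+t\,d(w,w'),\\[1ex]
\Phi_t(a):=
\begin{cases}
(\psi(a),\psi(a)) & \text{if } 0\le a<tr,\\
(\phi(a),\phi(a)) & \text{if } tr\le a<r,\\
(\phi(a),\psi(a)) & \text{if } r\le a<1.
\end{cases}
\end{gather*}
Every value $(z,w)$ of $\Phi_t$ satisfies $d(z,w)\le r/2$.

For $0<t<1$, $d_t$ is a complete separable metric inducing the product topology, so
\[
X_t:=\bigl(Z\times Z,\ d_t,\ (\Phi_t)_*\Leb\bigr)
\]
is an mm-space with parameter $\Phi_t$. Put $X_0:=X$ and $X_1:=Y$. The first component of $\Phi_0$ is $\phi$ and the second component of $\Phi_1$ is $\psi$, whence $\Phi_0^*d_0=\phi^*d_X$ and $\Phi_1^*d_1=\psi^*d_Y$. Thus, for every $t\in[0,1]$, the function $\Phi_t^*d_t$ is the pull-back of the metric of $X_t$ by a parameter of $X_t$.

Let $0\le s<t\le1$. The maps $\Phi_s$ and $\Phi_t$ coincide on $I_0:=I\setminus[sr,tr)$, which has measure $1-(t-s)r$. For $a,b\in I_0$, write $\Phi_t(a)=(z,w)$ and $\Phi_t(b)=(z',w')$. Then
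\begin{align*}
|\Phi_s^*d_s(a,b)-\Phi_t^*d_t(a,b)|
&=(t-s)\,|d(z,z')-d(w,w')|\\
&\le(t-s)\bigl(d(z,w)+d(z',w')\bigr)\le(t-s)r.
\end{align*}
Hence $\square(X_s,X_t)\le(t-s)r$ by Definition \ref{box}. Equality holds, because
\[
r\le\square(X_0,X_s)+\square(X_s,X_t)+\square(X_t,X_1)\le sr+\square(X_s,X_t)+(1-t)r.
\]
So $\{X_t\}_{t\in[0,1]}$ is a geodesic from $X$ to $Y$.

Finally, a geodesic from the center of an open ball to a point of the ball stays in the ball. All open balls are therefore path connected, which proves the last assertion.
\end{proof}

\begin{rem}
\begin{enumerate}
\item If $X$ and $Y$ are finite (resp.\ compact), then so is $Z\times Z$. Hence the finite mm-spaces, and likewise the compact ones, form a geodesic subspace of $(\X,\square)$.
\item By \cite[Theorem 3.1]{L}, doubling the metric of each mm-space is an isometry from $(\X,\square)$ onto $\X$ with the Gromov--Prokhorov distance. As observed in \cite{KNS}, the latter distance is therefore geodesic too.
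\end{enumerate}
\end{rem}

\section{A further question}\label{sec:qst}

The following is part of \cite[Question 9.2]{KNS}.

\begin{qst}
Is Gromov's observable distance on $\X$ also geodesic?
\end{qst}

Our argument does not decide this. It relies on a single exceptional set $[0,r)$ that serves for all distances at once, whereas the observable distance allows a different exceptional set for each $1$-Lipschitz function.

\end{document}
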